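\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assB}{Assumption B}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\mathrm d}

\begin{document}

\title[Moment asymptotics for Stratonovich fractional diffusion equations]{A short proof of the exact moment asymptotics for stochastic fractional diffusion equations in the Stratonovich regime}
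\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Song and Wu found the exact large-time and high-moment asymptotics of Stratonovich solutions to stochastic fractional diffusion equations with spatial Gaussian noise. We give a short self-contained proof, which also constructs the solution. It uses no large deviation theorem, and it needs neither the nonnegativity of the fundamental solution nor a factorization of the covariance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the stochastic fractional diffusion equation
\begin{equation}\label{e:sfde}
\begin{cases}
\Big(\partial^b+\dfrac\nu2(-\Delta)^{a/2}\Big)u(t,x)=I^r\big[\sqrt\theta\,u(t,x)\dot W(x)\big],& t>0,\ x\in\R^d,\\[4pt]
u(0,\cdot)=1,\quad\text{and also }\partial_tu(0,\cdot)=0\text{ if }b>1,
\end{cases}
\end{equation}
with the product taken in the Stratonovich sense. Here $a,b\in(0,2]$, $r\ge0$ and $\theta,\nu>0$. The Caputo derivative $\partial^b$ and the Riemann--Liouville integral $I^r$ act in time. For $a=2$ and $r=0$, the choices $b=1$ and $b=2$ give the stochastic heat equation (SHE) and the stochastic wave equation (SWE).

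The noise is centered Gaussian, with
\[
\E[\dot W(x)\dot W(y)]=\gamma(x-y),\qquad \gamma(x)=\int_{\R^d}e^{\iota\xi\cdot x}\mu(\ud\xi),
\]
where $\gamma\ge0$, $\mu$ is a nonzero tempered measure, and $\iota=\sqrt{-1}$. We write $\widehat\varphi(\xi)=\int e^{-\iota x\cdot\xi}\varphi(x)\ud x$ and
\[
\psi(\xi):=\frac\nu2|\xi|^a,\qquad D(z):=\int_{\R^d}\frac{\mu(\ud\xi)}{z+\psi(\xi)},\quad z>0.
\]
The first of the following assumptions is in force throughout.

\begin{assA}
Dalang's condition holds: $D(1)<\infty$.
\end{assA}

\begin{assB}
For some $\alpha>0$ and all $c>0$, one has $\gamma(cx)=c^{-\alpha}\gamma(x)$, that is, $\mu(c\,\cdot)=c^\alpha\mu$.
\end{assB}

Under Assumption B, Dalang's condition means $\alpha<a$, and we set
\[
\chi:=2(b+r)-\frac{b\alpha}{a}.
\]

Chen and Hu \cite{CH} solved the Stratonovich SWE in dimensions $d\le3$ under Dalang's condition. Guo, Song and Wu \cite{GSW} treated \eqref{e:sfde} under their Assumption G: either $b<2$ and the fundamental solution is nonnegative, or the equation is the SWE. Our first result needs no such assumption.

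\begin{theorem}[Existence]\label{th:exist}
Let $\omega(\sigma):=\sigma^{1-b-2r}D(\sigma^b)$. If $\omega(\sigma)\to0$ as $\sigma\to\infty$, then the Stratonovich expansion \eqref{e:series} converges in $L^p(\Omega)$ for all $t\ge0$ and $p<\infty$, and its sum is a mild Stratonovich solution of \eqref{e:sfde}. If $\omega$ is only bounded on $[1,\infty)$, the expansion gives a square-integrable solution on some interval $[0,t_0]$.
\end{theorem}

\begin{remark}
This contains the solvability statements of \cite[Theorem 1.3]{GSW}. Indeed, $\omega\to0$ if $b+2r\ge1$. If $b+2r<1$ and $\int(1+\psi)^{-\delta}\ud\mu<\infty$ for some $0<\delta<(2(b+r)-1)/b$, then $D(z)\le Cz^{\delta-1}$ for $z\ge1$, and again $\omega\to0$. Under Assumption B, $\omega(\sigma)=D(1)\sigma^{1-\chi}$.
\end{remark}

We turn to intermittency. Exact moment asymptotics for the fractional SHE were obtained in \cite{CHSS} from the Feynman--Kac formula. For time-independent noise in the Skorohod sense, Laplace transforms led to such asymptotics for the SWE in \cite{BCC} and for \eqref{e:sfde} in \cite{CE}. In the Stratonovich sense, integer moments of the SWE were studied in \cite{CH}, and the general result is \cite[Theorem 1.9]{GSW}. More recent work on the SWE treats rough noise \cite{WXZ} and time-dependent noise \cite{BCW,LC}.

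For $\chi>1$, put $\beta:=\chi/(\chi-1)$ and
\begin{equation}\label{e:bM}
\mathbf M:=\frac1{\beta-1}\Big(\frac2\chi\Big)^{\beta}\Big(\theta\Big(\frac\nu2\Big)^{-\frac\alpha a}\mathcal M_a^{\frac{2a-\alpha}a}\Big)^{\beta-1},
\end{equation}
where, with the supremum over real $g\in H^{a/2}(\R^d)$ such that $\int g^2=1$,
\begin{equation}\label{e:Ma}
\mathcal M_a:=\sup_g\bigg\{\Big(\iint\gamma(x-y)g^2(x)g^2(y)\ud x\ud y\Big)^{1/2}-\int|\xi|^a|\widehat g(\xi)|^2\frac{\ud\xi}{(2\pi)^d}\bigg\}.
\end{equation}

\begin{theorem}[Exact asymptotics]\label{th:main}
Suppose that Assumptions A and B hold and that $\chi>1$. Let $u$ be the solution given by Theorem \ref{th:exist}, and let $x\in\R^d$.
\begin{enumerate}[(i)]
\item $\displaystyle\lim_{t\to\infty}t^{-\beta}\log\E[u(t,x)]=\tfrac12\mathbf M$.
\item For each real $p\ge2$, $\displaystyle\lim_{t\to\infty}t^{-\beta}\log\E|u(t,x)|^p=\tfrac12p^\beta\mathbf M$.
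\item For each $t>0$, $\displaystyle\lim_{p\to\infty}p^{-\beta}\log\E|u(t,x)|^p=\tfrac12t^\beta\mathbf M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Theorems \ref{th:upper} and \ref{th:lower}. They give (ii) and (iii) as a single limit, taken as $p^{\beta-1}t^\beta\to\infty$ with $p\ge2$.
\end{proof}

\begin{remark}
Theorem \ref{th:main} is \cite[Theorem 1.9]{GSW} with two hypotheses removed: Assumption G, and the factorization $\gamma=K*K$ with $K\ge0$. The condition $\chi>1$ is implicit there, being part of the condition for global existence. The factor $(2\pi)^{-d}$ in \eqref{e:Ma} is not displayed in \cite{GSW}. We read their formula with the unitary Fourier transform, as is required for it to reduce to the constant of \cite{CH}.
\end{remark}

\begin{example}[SHE and SWE]
For the SHE, $\beta=\frac{4-\alpha}{2-\alpha}$. For the SWE with $\nu=2$ and $\theta=1$,
\[
\beta=\frac{4-\alpha}{3-\alpha},\qquad \frac12\mathbf M=\frac{3-\alpha}2\Big(\frac{2\mathcal M_2^{1/2}}{4-\alpha}\Big)^\beta .
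\]
This is the constant of \cite[Theorem 1.2]{CH}. Our proof covers $d\ge4$, where the wave kernel is not a measure, with no extra work.
\end{example}

The proof in \cite{GSW} is the only earlier one that we know. It estimates sums over Wick pairings and removes the Laplace transform by monotonicity in time. It takes the sharp constant from the large deviation results of \cite{CHSS} and \cite{BCR}. We replace these steps by three arguments.

(1) The Laplace transform of the $n$-th term of the expansion is a product of $n$ operators, each of which changes the chaos order by one. An elementary resolvent inequality lets us invert the transform directly. One estimate, Proposition \ref{p:master}, then serves for both existence and the upper bound.

(2) The sharp constant comes from the norm of a single such operator on a chaos of high order. This norm is bounded by localization and the Cauchy--Schwarz inequality (Proposition \ref{p:sharp}).

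(3) For the lower bound, we average the solution over dilations and the sign change of the noise. This does not increase $L^p$ norms, and it makes every term of the expansion nonnegative. A single term then suffices, and it is estimated by Jensen's inequality.

Several ingredients are borrowed. The representation \eqref{e:kacL} is that of \cite{CH,GSW}. Hypercontractivity was applied to such problems by L\^e \cite{Le}, and to the Stratonovich expansion in \cite{GSW}. The proof of Proposition \ref{p:sharp} adapts the method of Lieb and Thomas for the polaron \cite{LT}, written in Bargmann's representation \cite{Bar}. Letting translations act on $L^2(\Omega)$ is standard for random media; see \cite{KV}. For the Skorohod SWE, \cite{WXZ} compares complex with real Laplace parameters and uses stationarity as in Lemma \ref{l:even}, while \cite{BCW} uses complex Gaussian fields. Creation and annihilation operators also appear in \cite{LC}. None of the results of these papers is assumed. Our inputs are textbook facts, chiefly the Wiener chaos decomposition and Nelson's inequality \eqref{e:nelson}.

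Section \ref{s:mild} defines the solution, and Section \ref{s:tech} contains the basic estimate. Theorem \ref{th:exist} is proved in Section \ref{s:exist}. Sections \ref{s:upper} and \ref{s:lower} give the upper and lower bounds. Two elementary computations are left to Appendix \ref{s:app}.

\section{Mild Stratonovich solution}\label{s:mild}

For a complex $\varphi\in L^1(\R^d)$, let $\|\varphi\|_\cH:=\|\widehat\varphi\|_{L^2(\mu)}$. The noise is the isonormal process $W$ for this norm, and we assume that it generates the $\sigma$-field. Let $p_\e$ be the Gaussian density with Fourier transform $h_\e(\xi):=e^{-\e|\xi|^2/2}$, and let $\dot W_\e(x):=W(p_\e(\cdot-x))$. Since
\[
\|\varphi\|_\cH^2=\lim_{\e\downarrow0}\iint(\gamma*p_\e)(x-y)\varphi(x)\overline{\varphi(y)}\ud x\ud y
\]
and $\gamma\ge0$, we have
\begin{equation}\label{e:mono}
|\varphi_1|\le\varphi_2\quad\Longrightarrow\quad\|\varphi_1\|_\cH\le\|\varphi_2\|_\cH .
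\end{equation}
For $\varphi\ge0$ the limit equals $\iint\gamma(x-y)\varphi(x)\varphi(y)\ud x\ud y$. This is clear for bounded, compactly supported $\varphi$, and it extends by monotone approximation, \eqref{e:mono} and Fatou's lemma. Thus the first term in \eqref{e:Ma} is $\|g^2\|_\cH$.

The fundamental solution $G$ of \eqref{e:sfde} is given in terms of the Mittag-Leffler function by
\[
\widehat G(t,\xi)=t^{b+r-1}E_{b,b+r}(-t^b\psi(\xi)),\qquad E_{b,c}(x)=\sum_{j\ge0}\frac{x^j}{\Gamma(bj+c)} .
\]
We have $|\widehat G(t,\xi)|\le Ct^{b+r-1}$. For $b<2$, this holds because $E_{b,b+r}$ is bounded on $(-\infty,0]$ \cite[Theorem 1.6]{Pod}. For $b=2$, it holds because $\widehat G=I^r[\sin(t\sqrt\psi)/\sqrt\psi]$. Termwise integration for large $\lambda$ and analytic continuation give
\begin{equation}\label{e:LG}
\int_0^\infty e^{-\lambda t}\widehat G(t,\xi)\ud t=\frac{\lambda^{-r}}{\lambda^b+\psi(\xi)},\qquad\operatorname{Re}\lambda>0 .
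\end{equation}

\begin{definition}[\cite{CH,GSW}]
A random field $u$ is a mild Stratonovich solution of \eqref{e:sfde} if, with the limit taken in $L^2(\Omega)$,
\begin{equation}\label{e:mild0}
u(t,x)=1+\sqrt\theta\lim_{\e\downarrow0}\int_0^t\!\!\int_{\R^d}G(t-s,x-y)u(s,y)\dot W_\e(y)\ud y\ud s .
\end{equation}
\end{definition}

We rewrite this equation using the chaos decomposition $L^2(\Omega;\mathbb C)=\bigoplus_{k\ge0}\cC_k$ \cite[Section 1.1]{Nua}. Let $J_k$ be the projection onto $\cC_k$, and let $I_k$ be the multiple Wiener--It\^o integral in Fourier variables. Through the isometry $f\mapsto I_k(f)/\sqrt{k!}$, we identify $\cC_k$ with the space of symmetric functions $f(\xi_1,\dots,\xi_k)$ in $L^2(\mu^{\otimes k})$. Inner products are linear in the first argument.

Let $V_\e$ be multiplication by $\dot W_\e(0)$. This operator is symmetric. By the product formula, it maps $\cC_k$ boundedly into $\cC_{k-1}\oplus\cC_{k+1}$, and
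\begin{equation}\label{e:V}
\langle V_\e f,g\rangle=\sqrt k\,\langle f\otimes h_\e,g\rangle,\qquad f\in\cC_{k-1},\ g\in\cC_k .
\end{equation}
For a function $\varphi$ on $\R^d$, let $\varphi(P)$ act on $\cC_k$ as multiplication by $\varphi(\xi_1+\dots+\xi_k)$. Set
\[
A:=\psi(P),\qquad U_x:=e^{-\iota x\cdot P}.
\]
The operator $U_x$ translates the noise. Hence it preserves laws, and $U_xV_\e F=\dot W_\e(x)U_xF$.

Convolution with $G(t,\cdot)$ sends a stationary field $x\mapsto U_xF$ to $x\mapsto U_x\widehat G(t,P)F$. If $G(t,\cdot)$ is a finite measure, in particular if $G\ge0$, this is Fubini's theorem. If $G(t,\cdot)$ is only a distribution, it is the meaning given to the convolution. So for $u(t,x)=U_xu(t)$, equation \eqref{e:mild0} becomes
\begin{equation}\label{e:mild}
u(t)=1+\sqrt\theta\lim_{\e\downarrow0}\int_0^t\widehat G(s,P)V_\e u(t-s)\ud s .
\end{equation}

Let $S_0=1$. For $\e=(\e_1,\dots,\e_n)\in(0,\infty)^n$, define the Picard terms
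\begin{equation}\label{e:picard}
S_{n,\e}(t):=\int_0^t\widehat G(s,P)V_{\e_1}S_{n-1,(\e_2,\dots,\e_n)}(t-s)\ud s .
\end{equation}
These are the mollified multiple Stratonovich integrals denoted by $S_{n,\e}(g_n(\cdot,t,0))$ in \cite{GSW}. They are real, belong to $\cC_0\oplus\dots\oplus\cC_n$, are continuous in $t$, and have norm at most $C_{n,\e}t^{n(b+r)}$. We shall show that $S_n(t):=\lim_{\e\to0}S_{n,\e}(t)$ exists. As in \cite{CH,GSW}, ``the solution'' means the Stratonovich expansion
\begin{equation}\label{e:series}
u(t,x)=U_xu(t),\qquad u(t)=\sum_{n\ge0}\theta^{n/2}S_n(t).
\end{equation}
Its law does not depend on $x$.

\section{Some technical results}\label{s:tech}

\subsection{Laplace transforms}

By \eqref{e:LG} and \eqref{e:picard}, for $\operatorname{Re}\lambda>0$,
\begin{equation}\label{e:L}
L_{n,\e}(\lambda):=\int_0^\infty e^{-\lambda t}S_{n,\e}(t)\ud t=\lambda^{-1}Q_{\e_1}\cdots Q_{\e_n}1,\qquad Q_\e:=\lambda^{-r}(\lambda^b+A)^{-1}V_\e .
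\end{equation}
We measure these operators in the energy norm $[F]_z:=\|(z+A)^{1/2}F\|_2$, where $z>0$. Let $\kappa_k(z)$ be the best constant in
\[
\langle|f|\otimes1,|g|\rangle\le\kappa_k(z)\,[f]_z[g]_z,\qquad f\in\cC_{k-1},\ g\in\cC_k ,
\]
where the left side denotes the integral of $|f|\,|g|$ against $\mu^{\otimes k}$.

\begin{lemma}\label{l:crude}
For $f\in\cC_{k-1}$, $g\in\cC_k$ and a bounded function $h$ on $\R^d$,
\[
\langle|f|\otimes|h|,|g|\rangle\le\Big(\frac2z\int\frac{|h|^2}{z+\psi}\ud\mu\Big)^{1/2}[f]_z[g]_z .
\]
In particular, $\kappa_k(z)^2\le2D(z)/z$.
\end{lemma}

\begin{proof}
Since $a\le2$, we have $\psi(\xi)\le2\psi(\eta)+2\psi(\eta+\xi)$. Hence
\begin{equation}\label{e:peetre}
z\,(z+\psi(\xi))\le2\,(z+\psi(\eta))(z+\psi(\eta+\xi)).
\end{equation}
Take $\eta=\xi_1+\dots+\xi_{k-1}$ and $\xi=\xi_k$, and apply the Cauchy--Schwarz inequality.
\end{proof}

The next lemma takes the place of the nonnegativity of $G$.

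\begin{lemma}\label{l:res}
Let $\lambda=\sigma+\iota y$ with $\sigma\ge1$, and let $z=|\lambda|^b$. Then
\begin{equation}\label{e:res}
|\lambda^b+x|\ge(\sigma/|\lambda|)^{b/2}(z+x),\qquad x\ge0 .
\end{equation}
Moreover, $\sup_{\sigma\ge1}\int_\R\Phi(\sigma+\iota y)\ud y<\infty$, where
\[
\Phi(\lambda):=\frac1{|\lambda|}\Big(\int\frac{z+\psi}{z\,|\lambda^b+\psi|^2}\ud\mu\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\vartheta=\arg\lambda\in(-\pi/2,\pi/2)$. Then
\[
|\lambda^b+x|\ge\operatorname{Re}\big(e^{-\iota b\vartheta/2}(\lambda^b+x)\big)=\cos(b\vartheta/2)\,(z+x).
\]
Since $\log\cos$ is concave and $b\le2$, we have $\cos(b\vartheta/2)\ge(\cos\vartheta)^{b/2}$. This proves \eqref{e:res}.

If $b<2$, then also $\cos(b\vartheta/2)\ge\cos(b\pi/4)>0$, so $\Phi(\lambda)\le C|\lambda|^{-1-b/2}$. If $b=2$, apply Plancherel's identity to $e^{-\sigma t}\sin(t\sqrt x)/\sqrt x$ and to $e^{-\sigma t}(1-\cos(t\sqrt x))/\sqrt x$ on $t\ge0$. Adding the results gives
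\[
\int_\R\frac{|\lambda|^2+x}{|\lambda|^2|\lambda^2+x|^2}\ud y=\frac{4\pi}x\int_0^\infty e^{-2\sigma t}\big(1-\cos(t\sqrt x)\big)\ud t=\frac{2\pi}{\sigma(4\sigma^2+x)} .
\]
Thus $\int|\lambda|^2\Phi^2\ud y\le2\pi D(1)$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

For $p>1$ and a random variable $F$ with a finite chaos expansion, define the norm
\[
N_p(F):=\Big(\sum_k(p-1)^k\|J_kF\|_2^2\Big)^{1/2}.
\]
Nelson's hypercontractivity theorem \cite[Theorem 1.4.1]{Nua} states that $\sum_k(p-1)^{-k/2}J_k$ is a contraction from $L^2$ to $L^p$ when $p\ge2$. So for real $F$,
\begin{equation}\label{e:nelson}
\|F\|_p\le N_p(F),\qquad p\ge2 .
\end{equation}
Also, $|\E F|\le N_p(F)$ for every $p>1$.

\begin{proposition}\label{p:master}
Let $\sigma\ge1$, $K>0$ and an integer $m\ge0$ satisfy
\begin{equation}\label{e:hyp}
s^{-r}(s/\sigma)^{b/2}\sqrt k\,\kappa_k(s^b)\le K\sqrt{k+m}\qquad\text{for all }s\ge\sigma,\ k\ge1 .
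\end{equation}
Then for all $n\ge1$, $p>1$, $t\ge0$ and $\e\in(0,\infty)^n$,
\begin{equation}\label{e:master}
N_p(S_{n,\e}(t))\le Ce^{\sigma t}K^{n-1}p^{n/2}\Big(\frac p{p-1}\Big)^{m/2}\sqrt{(n+m)!},
\end{equation}
where $C$ depends only on $b$ and $D(1)$.
\end{proposition}

\begin{proof}
Let $\operatorname{Re}\lambda=\sigma$ and $z=|\lambda|^b$. For $f\in\cC_{k-1}$, formula \eqref{e:V} and $0\le h_\e\le1$ give
\[
\|(z+A)^{-1/2}J_kV_\e f\|_2=\sup_{g\in\cC_k,\ [g]_z\le1}|\langle V_\e f,g\rangle|\le\sqrt k\,\kappa_k(z)[f]_z .
\]
By \eqref{e:res} and \eqref{e:hyp}, it follows that $[J_kQ_\e f]_z\le K\sqrt{k+m}\,[f]_z$. Since $V_\e$ is symmetric, we likewise have $[J_{k-1}Q_\e g]_z\le K\sqrt{k+m}\,[g]_z$ for $g\in\cC_k$. Hence the numbers $x_{j,k}:=[J_kQ_{\e_{n-j+1}}\cdots Q_{\e_n}1]_z$, with $x_{j,-1}=0$, satisfy
\[
x_{j+1,k}\le K\big(\sqrt{k+m}\;x_{j,k-1}+\sqrt{k+m+1}\;x_{j,k+1}\big).
\]
At the start, $x_{1,1}\le|\lambda|\sqrt z\,\Phi(\lambda)$ and $x_{1,k}=0$ for $k\ne1$.

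We compare these numbers with the Hermite coefficients of a power of one Gaussian variable. Let $c_{n,k}=n!/(2^ii!\sqrt{k!})$ if $n=k+2i$ with integers $i,k\ge0$, and let $c_{n,k}=0$ otherwise. Then $c_{n,n}\ge1$ and
\[
c_{n+1,k}=\sqrt k\,c_{n,k-1}+\sqrt{k+1}\,c_{n,k+1}.
\]
By induction, $x_{j,k}\le x_{1,1}K^{j-1}c_{j+m,k+m}$. By the trinomial theorem,
\[
\sum_k(p-1)^kc_{n,k}^2=n!\sum_{k+2i=n}\frac{n!}{k!\,i!\,i!}(p-1)^k2^{-i}2^{-i}\le n!\,p^n .
\]
Use this with $n+m$ in place of $n$. Since $\|F\|_2\le z^{-1/2}[F]_z$, we obtain
\begin{equation}\label{e:Lbound}
N_p(L_{n,\e}(\lambda))\le\Phi(\lambda)K^{n-1}p^{n/2}\Big(\frac p{p-1}\Big)^{m/2}\sqrt{(n+m)!}.
\end{equation}
The right side is integrable in $y$ by Lemma \ref{l:res}. So Fourier inversion applies:
\begin{equation}\label{e:inv}
S_{n,\e}(t)=\frac1{2\pi}\int_\R e^{(\sigma+\iota y)t}L_{n,\e}(\sigma+\iota y)\ud y .
\end{equation}
Taking norms gives \eqref{e:master}.
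\end{proof}

By Lemma \ref{l:crude} and the monotonicity of $D$, condition \eqref{e:hyp} always holds with
\begin{equation}\label{e:crudeK}
m=0,\qquad K=\big(2\omega(\sigma)/\sigma\big)^{1/2}.
\end{equation}

\subsection{Stratonovich integrability and scaling}

\begin{lemma}\label{l:limit}
For each $n$ and each $p<\infty$, the map $\e\mapsto S_{n,\e}(t)\in L^p(\Omega)$ extends continuously to $[0,\infty)^n$, uniformly for bounded $t$. In particular, $S_n(t)=S_{n,0}(t)$ exists, and \eqref{e:master} holds for all $\e\in[0,\infty)^n$.
\end{lemma}

\begin{proof}
Fix $\lambda$ with $\operatorname{Re}\lambda=1$. By dominated convergence, $\e\mapsto h_\e$ is continuous from $[0,\infty)$ to $L^2(\mu/(1+\psi))$. Apply \eqref{e:res}, and Lemma \ref{l:crude} with $h=h_\e-h_{\e'}$. They show that, on each chaos, $\e\mapsto Q_\e$ extends continuously to $[0,\infty)$ in the operator norm of $[\,\cdot\,]_z$. So $L_{n,\e}(\lambda)$ extends continuously to $[0,\infty)^n$. Dominated convergence in \eqref{e:inv}, justified by \eqref{e:Lbound} and \eqref{e:crudeK}, gives the claim for $p=2$. The other values of $p$ follow from \eqref{e:nelson}.
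\end{proof}

\begin{lemma}\label{l:scale}
Under Assumption B, for each $c>0$ there is a unitary operator $\Theta_c$ on $L^2(\Omega)$ that preserves laws, preserves each $\cC_k$, and satisfies
\[
\Theta_cS_{n,\e}(t)=c^{-\chi n/2}S_{n,c^{2b/a}\e}(ct),\qquad n\ge0,\ \e\in[0,\infty)^n .
\]
Moreover, $\kappa_k(z)=z^{\frac\alpha{2a}-1}\kappa_k(1)$.
\end{lemma}

\begin{proof}
Let $\ell=c^{b/a}$. The map $h\mapsto\ell^{\alpha/2}h(\ell\,\cdot)$ is unitary on $L^2(\mu)$ and preserves Fourier transforms of real functions. It therefore defines a dilation of the noise that preserves its law. The induced operator $\Theta_c$ on random variables satisfies
\[
\Theta_c\varphi(P)=\varphi(\ell P)\Theta_c,\qquad\Theta_cV_\e=\ell^{\alpha/2}V_{\ell^2\e}\Theta_c .
\]
We have $\widehat G(s,\ell\xi)=c^{1-b-r}\widehat G(cs,\xi)$ and $c^{-b-r}\ell^{\alpha/2}=c^{-\chi/2}$. The first claim now follows from \eqref{e:picard} by induction, and then from Lemma \ref{l:limit}. The second is the substitution $\xi_j\mapsto z^{1/a}\xi_j$ in the definition of $\kappa_k(z)$.
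\end{proof}

\section{Existence of the solution}\label{s:exist}

\begin{proof}[Proof of Theorem \ref{th:exist}]
Let $\ell\ge1$ and $p\ge2$. Use \eqref{e:master} with \eqref{e:crudeK} and $\sigma=\ell n$. Since $n!\le n^{n-1}$,
\begin{equation}\label{e:sum}
\sup_{\e\in[0,\infty)^n}\|S_{n,\e}(t)\|_p\le Ce^{\ell nt}p^{n/2}\big(2\omega(\ell n)/\ell\big)^{(n-1)/2}.
\end{equation}
If $\omega\to0$, take $\ell=1$. Then $\theta^{n/2}$ times the right side is summable for all $t$ and $p$. If $\omega$ is bounded, the same is true for $p=4$ and $t\le1/\ell$, once $\ell$ is large. In both cases \eqref{e:series} converges in $L^4$, locally uniformly in $t$.

For $\e>0$, the operator $V_\e$ is bounded from $L^4$ to $L^2$. So \eqref{e:picard} and Lemma \ref{l:limit} give
\[
\sqrt\theta\int_0^t\widehat G(s,P)V_\e u(t-s)\ud s=\sum_{n\ge1}\theta^{n/2}S_{n,(\e,0,\dots,0)}(t).
\]
By Lemma \ref{l:limit} and \eqref{e:sum}, the right side tends to $u(t)-1$ in $L^2$ as $\e\downarrow0$. This is \eqref{e:mild}.
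\end{proof}

\section{Upper bound}\label{s:upper}

From now on, the hypotheses of Theorem \ref{th:main} hold. Define
\[
\|g\|_\bH^2:=\int(1+\psi(\eta))|\widehat g(\eta)|^2\frac{\ud\eta}{(2\pi)^d},\qquad\kappa:=\sup\big\{\|g^2\|_\cH:\ g\text{ real},\ \|g\|_\bH=1\big\}.
\]
Lemma \ref{l:kappa} shows that $0<\kappa<\infty$ and expresses $\kappa$ through $\mathcal M_a$. For complex functions $f,g$ on $\R^d$,
\begin{equation}\label{e:bil}
\|f\bar g\|_\cH\le\kappa\|f\|_\bH\|g\|_\bH .
\end{equation}
To see this, normalize $\|f\|_\bH=\|g\|_\bH=1$ and apply \eqref{e:mono} to $|f\bar g|\le\frac12(|f|^2+|g|^2)$. Then split $f$ and $g$ into real and imaginary parts and use the triangle inequality.

\begin{proposition}\label{p:sharp}
For each $K>\kappa$ there is an integer $m$ such that $\sqrt k\,\kappa_k(1)\le K\sqrt{k+m}$ for all $k\ge1$.
\end{proposition}

\begin{proof}
Fix $\delta>0$. Let $f\in\cC_{k-1}$ and $g\in\cC_k$ be nonnegative kernels with $[f]_1=[g]_1=1$. We must bound $\langle f\otimes1,g\rangle$.

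\smallskip
\textbf{Step 1: reduction to finitely many modes.} We make three choices, none of which depends on $k$, $f$ or $g$.

First, let $h$ be the indicator of a ball so large that $2\int(1-h)(1+\psi)^{-1}\ud\mu\le\delta^2$. Then $h\in L^2(\mu)$, and $\langle f\otimes(1-h),g\rangle\le\delta$ by Lemma \ref{l:crude}.

Second, $\log(1+\psi)$ is uniformly continuous. So we can choose a real Schwartz function $\rho$ with $\int\rho^2=1$ whose Fourier transform has support so small that
\begin{equation}\label{e:rho}
1+\psi(\xi+\eta)\le(1+\delta)(1+\psi(\xi)),\qquad\xi\in\R^d,\ \eta\in\operatorname{supp}\widehat\rho .
\end{equation}

Third, let $(e_j)$ be an orthonormal basis of $L^2(\mu)$, and let $\Pi$ be the projection onto the span of $e_1,\dots,e_m$. By dominated convergence, we can fix $m$ with $\int\rho(x)^2\|(1-\Pi)U_xh\|_{L^2(\mu)}\ud x\le\delta$.

For every $x$, we have $\langle f\otimes h,g\rangle=\langle U_xf\otimes U_xh,U_xg\rangle$. Average this against $\rho^2$ and use $\|f\|_2,\|g\|_2\le1$ to get
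\begin{equation}\label{e:step1}
\langle f\otimes1,g\rangle\le2\delta+|\mathcal I|,\qquad\mathcal I:=\int\rho(x)^2\langle U_xf\otimes\Pi U_xh,U_xg\rangle\ud x .
\end{equation}

\textbf{Step 2: symmetric kernels as polynomials.} Let $\zeta_1,\zeta_2,\dots$ be independent standard complex Gaussian variables, and put $Y:=(\sum_{j\le m}|\zeta_j|^2)^{1/2}$. For $v\in\cC_l$, define
\[
\cB v:=\frac1{\sqrt{l!}}\sum_{j_1,\dots,j_l}\langle v,e_{j_1}\otimes\dots\otimes e_{j_l}\rangle\,\zeta_{j_1}\cdots\zeta_{j_l}.
\]
By rotation invariance, distinct monomials in the $\zeta_j$ are orthogonal, with or without the weight $Y^2$. Also $\E|\zeta_j|^{2i}=i!$, so this weight multiplies the squared norm of a monomial of degree $l$ by at most $l+m$. Since $v$ and $g$ are symmetric, it follows that
\begin{equation}\label{e:barg}
\E|\cB v|^2=\|v\|_2^2,\qquad\E\big[Y^2|\cB v|^2\big]\le(l+m)\|v\|_2^2,\qquad\E\big[\zeta_j\,\cB f\,\overline{\cB g}\big]=\sqrt k\,\langle f\otimes e_j,g\rangle .
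\end{equation}

Consider the random functions $\mathsf f(x):=\rho(x)\cB U_xf$ and $\mathsf g(x):=\rho(x)\cB U_xg$. Almost surely they belong to $L^1\cap L^2(\R^d)$. The last identity in \eqref{e:barg}, applied to $U_xf$ and $U_xg$, gives
\[
\sqrt k\,\mathcal I=\E\sum_{j\le m}\zeta_j\int\langle U_xh,e_j\rangle\,\mathsf f(x)\overline{\mathsf g(x)}\ud x=\E\sum_{j\le m}\zeta_j\big\langle h\,\widehat{\mathsf f\,\bar{\mathsf g}},e_j\big\rangle .
\]
By Bessel's inequality, \eqref{e:bil} and the Cauchy--Schwarz inequality,
\[
\sqrt k\,|\mathcal I|\le\E\big[Y\|\mathsf f\,\bar{\mathsf g}\|_\cH\big]\le\kappa\,\big(\E[Y^2\|\mathsf f\|_\bH^2]\big)^{1/2}\big(\E\|\mathsf g\|_\bH^2\big)^{1/2}.
\]
Now $\widehat{\mathsf f}(\eta)=\cB\,\widehat\rho(\eta+P)f$. Hence, by \eqref{e:barg} and \eqref{e:rho},
\[
\E\big[Y^2\|\mathsf f\|_\bH^2\big]\le(k+m)\int(1+\psi(\eta))\,\|\widehat\rho(\eta+P)f\|_2^2\frac{\ud\eta}{(2\pi)^d}\le(k+m)(1+\delta).
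\]
In the same way, $\E\|\mathsf g\|_\bH^2\le1+\delta$. Together with \eqref{e:step1}, this gives
\[
\sqrt k\,\kappa_k(1)\le\big(2\delta+(1+\delta)\kappa\big)\sqrt{k+m}.
\]
It remains to take $\delta$ small.
\end{proof}

The upper and the lower bound are both expressed through
\[
t_p:=p^{\beta-1}t^\beta,\qquad\Lambda_n(K):=\frac{(\theta K^2pt^\chi n/e)^{n/2}}{\Gamma(1+\chi n/2)} .
\]

\begin{theorem}\label{th:upper}
We have
\[
\limsup_{t_p\to\infty,\ p\ge2}\frac{\log\|u(t)\|_p}{t_p}\le\frac{\mathbf M}2,\qquad\limsup_{t\to\infty}\frac{\log|\E u(t)|}{t^\beta}\le\frac{\mathbf M}2 .
\]
\end{theorem}

\begin{proof}
Fix $K>\kappa$ and take $m$ from Proposition \ref{p:sharp}. By Lemma \ref{l:scale} and $\alpha<a$,
\[
s^{-r+b/2}\kappa_k(s^b)=s^{-r-\frac b2(1-\frac\alpha a)}\kappa_k(1)\le\kappa_k(1),\qquad s\ge1 .
\]
So \eqref{e:hyp} holds with $\sigma=1$. Let $\tau=\chi n/2$. Lemma \ref{l:scale} gives $N_p(S_n(t))=(t/\tau)^\tau N_p(S_n(\tau))$. By \eqref{e:master} at time $\tau$ and Stirling's formula,
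\[
\theta^{n/2}N_p(S_n(t))\le C\Big(\frac p{p-1}\Big)^{m/2}n^{m+1}\Lambda_n(K),\qquad n\ge1,\ p>1,\ t>0,
\]
with $C$ independent of $n$, $p$ and $t$.

For $p\ge2$ we have $p/(p-1)\le2$. Use \eqref{e:nelson}, sum over $n$ by Lemma \ref{l:series}, and let $K\downarrow\kappa$. This proves the first claim. Using $|\E F|\le N_p(F)$ instead, we find that the second upper limit is at most $p^{\beta-1}\mathbf M/2$ for every $p>1$. Now let $p\downarrow1$.
\end{proof}

\section{Lower bound}\label{s:lower}

By Lemma \ref{l:scale} and \eqref{e:sum}, $\|S_{n,\e}(t)\|_p\le C_{n,p}t^{\chi n/2}$ uniformly in $\e$. Hence, for $\lambda>0$ and in every $L^p$,
\[
L_n(\lambda):=\int_0^\infty e^{-\lambda t}S_n(t)\ud t=\lim_{\e\to0}L_{n,\e}(\lambda).
\]
Lemma \ref{l:scale} also gives
\begin{equation}\label{e:Lscale}
\|L_n(\lambda)\|_p=\lambda^{-1-\chi n/2}\|L_n(1)\|_p .
\end{equation}

Let $X$ be the stable process with exponent $\psi$, independent of $W$. Write $\mathbf E_x$ for its expectation when it starts from $x$, and $R_zw(x)=\int_0^\infty e^{-zs}\mathbf E_xw(X_s)\ud s$ for its resolvent. For bounded $\phi$ and $w$, Kac's moment formula reads
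\begin{equation}\label{e:kac}
(R_z\phi)^nR_zw(x)=\frac1{n!}\int_0^\infty e^{-zs}\,\mathbf E_x\Big[\Big(\int_0^s\phi(X_{s'})\ud s'\Big)^nw(X_s)\Big]\ud s ,
\end{equation}
where $\phi$ acts by multiplication. It follows by ordering the $n$ time variables and using the Markov property.

The same computation applies to $\phi=\dot W_\e$, whose moments are finite and independent of $x$. Moreover, $R_z$ acts on stationary fields as $(z+A)^{-1}$, and $R_z1=1/z$. So when all the mollification parameters equal $\e$, formula \eqref{e:L} becomes
\begin{equation}\label{e:kacL}
U_xL_{n,\e}(\lambda)=\frac{\lambda^{b-1-nr}}{n!}\int_0^\infty e^{-\lambda^bs}\,\mathbf E_x\Big(\int_0^s\dot W_\e(X_{s'})\ud s'\Big)^n\ud s,\qquad\lambda>0 .
\end{equation}

\begin{lemma}\label{l:even}
Let $n\ge2$ be even.
\begin{enumerate}[(i)]
\item If $0<\lambda\le\lambda'$, then $L_n(\lambda)/\lambda\ge L_n(\lambda')/\lambda'\ge0$ almost surely.
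\item For $0<K<\kappa$ and $p\ge1$, we have $\|L_n(1)\|_p\ge c\,K^n(np/e)^{n/2}$, where $c>0$ does not depend on $n$ or $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{e:kacL} and $b\le2$ on letting $\e\downarrow0$.

For (ii), write $R=R_1$. The functions $Rw$ with $w\in C_c^\infty$ are dense for $\|\cdot\|_\bH$, and $g\mapsto\|g^2\|_\cH$ is lower semicontinuous by Fatou's lemma. So there is a real $w\in C_c^\infty$ such that $g=Rw$ satisfies $\|g\|_\bH=1$ and $\|g^2\|_\cH>K$. For small $\e$, we also have $\|p_\e*g^2\|_\cH>K$. Set
\[
Z:=\frac{W(p_\e*g^2)}{\|p_\e*g^2\|_\cH},\qquad\phi(x):=\E[Z\dot W_\e(x)].
\]
Then $Z$ is standard normal, $\phi$ is bounded, and $\int\phi g^2=\|p_\e*g^2\|_\cH>K$.

We have $\E[\dot W_\e(x)\mid Z]=\phi(x)Z$. Since $n$ is even, the conditional Jensen inequality in \eqref{e:kacL} gives
\[
\E[U_xL_{n,\e}(1)\mid Z]\ge Z^nv(x),\qquad v:=(R\phi)^nR1\ge0 .
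\]
As $U_x$ preserves laws, it follows that $\|L_{n,\e}(1)\|_p\ge\|Z^n\|_p\sup v$.

To bound $\sup v$, note that $|(R\phi)^nRw|\le\|w\|_\infty v$ by \eqref{e:kac}. The operator $T=R^{1/2}\phi R^{1/2}$ is bounded and self-adjoint on $L^2(\R^d)$, and $w_0=R^{1/2}w$ is a unit vector. Jensen's inequality for its spectral measure gives
\[
\|w\|_{L^1}\|w\|_\infty\sup v\ge\langle w,(R\phi)^nRw\rangle=\langle w_0,T^nw_0\rangle\ge\langle w_0,Tw_0\rangle^n=\Big(\int\phi g^2\Big)^n\ge K^n .
\]
Finally, Stirling's formula gives $\E|Z|^q\ge c_0(q/e)^{q/2}$ for all $q\ge1$, with some $c_0\in(0,1]$. Hence $\|Z^n\|_p\ge c_0(np/e)^{n/2}$. Letting $\e\downarrow0$ proves (ii).
\end{proof}

\begin{theorem}\label{th:lower}
We have $\E u(t)\ge1$, and
\[
\liminf_{t_p\to\infty,\ p\ge1}\frac{\log\|u(t)\|_p}{t_p}\ge\frac{\mathbf M}2,\qquad\liminf_{t\to\infty}\frac{\log\E u(t)}{t^\beta}\ge\frac{\mathbf M}2 .
\]
\end{theorem}

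\begin{proof}
Fix $t>0$. Replacing $W$ by $-W$ multiplies $S_n$ by $(-1)^n$. Together with Lemma \ref{l:scale}, this shows that for every $s>0$ and either sign,
\[
\sum_{n\ge0}(\pm1)^n\theta^{n/2}(t/s)^{\chi n/2}S_n(s)\quad\text{has the law of }u(t).
\]
These series converge absolutely in $L^p$, uniformly in $s$. Average over the two signs, and over $s$ with the weight $e^{-s}\ud s$. The result $\bar u$ satisfies
\begin{equation}\label{e:avg}
\E\bar u=\E u(t),\qquad\|\bar u\|_p\le\|u(t)\|_p\quad\text{for }p\ge1 .
\end{equation}
Let $\tau_n=\chi n/2$. The identity $s^{-\tau}=\Gamma(\tau)^{-1}\int_0^\infty y^{\tau-1}e^{-ys}\ud y$ and Fubini's theorem give
\[
\bar u=1+\sum_{n\ge2\text{ even}}\frac{\theta^{n/2}t^{\tau_n}}{\Gamma(\tau_n)}\int_0^\infty y^{\tau_n-1}L_n(1+y)\ud y .
\]
By Lemma \ref{l:even}(i), every term is nonnegative. In particular, $\E u(t)=\|\bar u\|_1\ge1$.

Keep a single even $n$ and restrict the integral to $y\le n-1$. On this range $L_n(1+y)\ge L_n(n)/n$, so
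\[
\bar u\ge\frac{\theta^{n/2}t^{\tau_n}(n-1)^{\tau_n}}{n\,\Gamma(1+\tau_n)}\,L_n(n)\ge0 .
\]
Now use \eqref{e:Lscale}, Lemma \ref{l:even}(ii) and the bound $(1-1/n)^{\tau_n}\ge2^{-\chi}$. For $0<K<\kappa$, they give
\[
\|\bar u\|_p\ge2^{-\chi}c\,n^{-2}\Lambda_n(K),\qquad p\ge1,\ n\ge2\text{ even}.
\]
Maximize over $n$ by Lemma \ref{l:series} and let $K\uparrow\kappa$. The first limit follows from \eqref{e:avg}, and the second from $\E u(t)=\|\bar u\|_1$.
\end{proof}

\begin{remark}
The lower bound holds for all $p\ge1$. As in \cite{GSW}, we do not obtain the matching upper bound on $\|u(t)\|_p$ for $1\le p<2$, because \eqref{e:nelson} requires $p\ge2$.
\end{remark}

\appendix
\section{Two elementary lemmas}\label{s:app}

\begin{lemma}\label{l:kappa}
We have $0<\kappa<\infty$ and $\kappa^2=(\nu/2)^{-\alpha/a}\mathcal M_a^{(2a-\alpha)/a}$.
\end{lemma}

\begin{proof}
Since $\mu\ne0$, we have $\kappa>0$. Write $\widehat{g^2}=(2\pi)^{-d}\widehat g*\widehat g$. Then \eqref{e:peetre} and the Cauchy--Schwarz inequality give $|\widehat{g^2}|^2\le2(1+\psi)^{-1}\|g\|_\bH^4$. So $\kappa^2\le2D(1)$.

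Let $\mathcal E(g)$ denote the last integral in \eqref{e:Ma}. The dilation $g\mapsto s^{d/2}g(s\,\cdot)$ preserves $\int g^2$. It multiplies $\|g^2\|_\cH$ by $s^{\alpha/2}$ and $\mathcal E(g)$ by $s^a$. Hence, for $c>0$,
\[
\sup_{\int g^2=1}\Big\{\|g^2\|_\cH-\frac{c\nu}2\mathcal E(g)\Big\}=\Big(\frac{c\nu}2\Big)^{-\frac\alpha{2a-\alpha}}\mathcal M_a .
\]
By the definition of $\kappa$, the left side is at most $c$ exactly when $c\ge\kappa$. Therefore $\kappa=(\kappa\nu/2)^{-\alpha/(2a-\alpha)}\mathcal M_a$, which is the stated formula.
\end{proof}

\begin{lemma}\label{l:series}
Fix $K>0$ and $q\ge0$. As $t_p\to\infty$, both
\[
\frac1{t_p}\log\sum_{n\ge1}n^q\Lambda_n(K)\qquad\text{and}\qquad\frac1{t_p}\log\max_{n\ge2\text{ even}}n^{-q}\Lambda_n(K)
\]
converge to $\frac12(K/\kappa)^{2\beta-2}\mathbf M$.
\end{lemma}

\begin{proof}
Let $c=(\chi-1)/2$ and $y=(2/\chi)^\beta(\theta K^2)^{\beta-1}t_p$. By \eqref{e:bM} and Lemma \ref{l:kappa},
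\[
cy=\tfrac12(K/\kappa)^{2\beta-2}\mathbf M\,t_p .
\]
By Stirling's formula, the ratio of $\Lambda_n(K)$ to $(y^n/n!)^c$ lies between $(n+1)^{-C}$ and $(n+1)^C$, where $C$ depends only on $\chi$. For every $s>1$ we have $y^n/n!\le s^{-n}e^{sy}$, so the sum is at most $C_se^{csy}$. For an even $n$ nearest to $y$ we have $y^n/n!=e^{y-O(\log y)}$, so the maximum is at least $e^{cy-O(\log y)}$. Since the maximum is at most the sum, letting $s\downarrow1$ proves both claims.
\end{proof}

\end{document}
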